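\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cork}{\operatorname{cork}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\e}{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\title{A short proof of the Cameron--Fink formula\\ for the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a proof, directly from the definitions, of Cameron and Fink's formula
for the Tutte polynomial of a matroid in terms of the lattice points in
Minkowski sums of its base polytope with dilates of two opposite simplices.
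A single inequality decides whether a lattice point with the right coordinate
sum belongs to such a polytope, and the formula follows on summing geometric
series. Polynomiality of the lattice point count is a consequence.
The proof makes no use of basis exchange, so the formula holds for every
nonempty family of sets of equal size.
\end{abstract}

\section{Introduction}
\label{sec:in}

The Tutte polynomial $T_M(x,y)$ of a matroid $M$ records how many subsets of
the ground set there are of each size and rank. The base polytope $P(M)$ has
one lattice point for each basis, so a count of these points gives only the
value $T_M(1,1)$. One learns more by thickening the polytope first.
K\'alm\'an and Postnikov \cite{KP} obtained $T_M(x,1)$ and $T_M(1,y)$ by
adding to $P(M)$ dilates of the standard simplex $\Delta$, or of its negative
$\nabla$. Cameron and Fink \cite{CF} added both at once, and showed that the
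number $Q_M(t,u)$ of lattice points in $P(M)+u\Delta+t\nabla$, as a function
of $t$ and $u$, is equivalent to the whole Tutte polynomial. Our purpose is to
give a simpler proof of their result, which appears below as
Theorem~\ref{main} and Corollary~\ref{evaluations}.

We know of four earlier proofs. The first in \cite{CF} begins from the theorem
that every lattice point in a sum of integral generalised permutohedra is a
sum of lattice points of the summands \cite[Corollary~46.2c]{Schrijver}, or
alternatively from the matroid partition theorem. A point usually has many
such decompositions, so cancellations and basis exchanges are used to avoid
counting it more than once. The formula is then reached by way of an auxiliary
polynomial $Q'_M$, whose definition rests on McMullen's polynomiality theorem
\cite{McMullen}. A second proof comes from the deletion-contraction recurrence
of \cite[Theorem~5.6]{CF}, which needs the same decomposition theorem together
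with the exchange property of polymatroids. Bernardi, K\'alm\'an and Postnikov
\cite[Section~5 and Theorem~13.2]{BKP} derive the result from their Tutte
polynomial for polymatroids, using a partition of the lattice into cones
governed by basis activities. Berget, Eur, Spink and Tseng
\cite[Section~10]{BEST} derive it from a Riemann--Roch type formula on the
permutohedral variety.

Our proof is closest to the first of these. Sorting lattice points by their
set of positive coordinates is Cameron and Fink's idea, and the sum over
subsets in Theorem~\ref{series} occurs in their computation. From
\cite[Sections~10 and~13]{BKP} we take the idea of summing over the whole
lattice, asking of each point which of the polytopes contain it. What we add
is Lemma~\ref{member}, which answers that question with one equation and one
inequality, and is proved by looking at the signs of a single vector. It
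replaces both the decomposition theorem and the exchange argument: we count
points rather than decompositions, so there is no overcounting to correct.
We also reverse the order of the deductions in \cite{CF}, so that
polynomiality is a conclusion and McMullen's theorem is not needed.

The resulting proof invokes no theorem on matroids or polytopes. It does not
even use the exchange axiom, on which all four earlier proofs depend. On the
other hand, it does use that $P(M)$ lies in the unit cube, and we do not
reprove the results of \cite{CF,BKP} on general polymatroids.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:invariant} we
recall the construction of $Q_M$, prove the main theorem, and deduce that each
of $Q'_M$ and $T_M$ is an evaluation of the other. Section~\ref{sec:systems}
records the extension to set systems which are not matroids.

\section{Preliminaries}
\label{sec:prelim}

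Throughout, $M$ is a matroid of rank $d$ on a set $E$ of size $n\geq1$, and
$\mathcal B$ is its set of bases; our terminology is that of \cite{Oxley}.
Thus $\mathcal B$ is a nonempty family of $d$-element subsets of $E$.

\begin{dfn}\label{dfn:rank}
The \emph{rank}, \emph{corank} and \emph{nullity} of a set $S\subseteq E$ are
\[
r(S)=\max_{B\in\mathcal B}|B\cap S|,\qquad
\cork(S)=d-r(S),\qquad \nul(S)=|S|-r(S),
\]
and the \emph{Tutte polynomial} is
\[
T_M(x,y)=\sum_{S\subseteq E}(x-1)^{\cork(S)}(y-1)^{\nul(S)}.
\]
\end{dfn}

If $B$ attains the maximum, then $\cork(S)=|B\setminus S|$ and
$\nul(S)=|S\setminus B|$. Hence
\begin{equation}\label{eq:bounds}
0\leq\cork(S)\leq d,\qquad 0\leq\nul(S)\leq n-d.
\end{equation}

Let $\mathbb N=\{0,1,2,\ldots\}$, and let $\e_i$, for $i\in E$, be the
standard basis vectors of $\mathbb R^E$. For $S\subseteq E$ and
$z\in\mathbb R^E$ we put $\e_S=\sum_{i\in S}\e_i$ and $z(S)=\sum_{i\in S}z_i$.

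\begin{dfn}\label{dfn:polytope}
The \emph{base polytope} of $M$ is $P(M)=\conv\{\e_B:B\in\mathcal B\}$.
\end{dfn}

\section{The Cameron--Fink invariant}
\label{sec:invariant}

\subsection{Construction}
\label{sec:const}

Let $\Delta=\conv\{\e_i:i\in E\}$ and $\nabla=-\Delta$. The dilate $u\Delta$
consists of the nonnegative vectors with coordinate sum $u$. For
$t,u\in\mathbb N$, define
\[
Q_M(t,u)=\#\bigl((P(M)+u\Delta+t\nabla)\cap\mathbb Z^E\bigr).
\]

\subsection{Relation to the Tutte polynomial}
\label{sec:tutte}

Our goal is the main theorem of \cite{CF}, which we state with a misprint
corrected (see Remark~\ref{rem:misprint}).

\begin{thm}[Cameron--Fink]\label{main}
Let $M$ be a matroid of rank $d$ on $n\geq 1$ elements. Then
\[
T_M(x,y)=\frac{(x+y-xy)^{n+1}}{x^{n-d}\,y^{d}}
\sum_{t,u\geq0}Q_M(t,u)
\left(\frac{y(x-1)}{x}\right)^{t}\left(\frac{x(y-1)}{y}\right)^{u}.
\]
This is an identity of formal power series in $x-1$ and $y-1$. It also holds
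for all nonzero complex $x,y$ at which both ratios in parentheses have modulus
less than~$1$.
\end{thm}

It will follow by a substitution from the next formula, for the generating
function of $Q_M$.

\begin{thm}\label{series}
As formal power series, and also for complex $v,w$ with $|v|,|w|<1$,
\begin{equation}\label{eq:series}
\sum_{t,u\geq0}Q_M(t,u)\,v^tw^u
=\frac1{1-vw}\sum_{S\subseteq E}
\frac{v^{\cork(S)}\,w^{\nul(S)}}{(1-v)^{n-|S|}\,(1-w)^{|S|}}.
\end{equation}
\end{thm}

The only geometric input is the following test for membership.

\begin{lemma}\label{member}
Let $t,u\in\mathbb N$ and $q\in\mathbb Z^E$, and put $S=\{i\in E:q_i>0\}$.
Then $q\in P(M)+u\Delta+t\nabla$ if and only if
\begin{equation}\label{eq:member}
q(E)=d+u-t\qquad\text{and}\qquad q(S)\leq r(S)+u.
\end{equation}
\end{lemma}

\begin{proof}
On $P(M)$, $u\Delta$ and $t\nabla$ respectively, the functional $z(E)$ equals
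$d$, $u$ and $-t$, and the functional $z(S)$ is at most $r(S)$, $u$ and $0$.
So \eqref{eq:member} is necessary.

Conversely, assume \eqref{eq:member}, and choose $B\in\mathcal B$ with
$|B\cap S|=r(S)$. The coordinates of $q$ are at least $1$ on $S$ and at most
$0$ elsewhere, so $q-\e_B=a-b$ with $a$ and $b$ nonnegative vectors supported
on $S$ and $E\setminus S$ respectively. Here $a(E)=q(S)-r(S)\leq u$. By adding
the same nonnegative vector to $a$ and to $b$ we may arrange that $a(E)=u$,
and then $b(E)=d+u-q(E)=t$. Thus $q=\e_B+a-b\in P(M)+u\Delta+t\nabla$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
The left side of \eqref{eq:series} is the sum of $v^tw^u$ over all triples
$(q,t,u)\in\mathbb Z^E\times\mathbb N\times\mathbb N$ satisfying
\eqref{eq:member}. Fix the set $S$ of positive coordinates of $q$, and write
\[
q_i=1+m_i\quad(i\in S),\qquad q_i=-m_i\quad(i\notin S),\qquad
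k=r(S)+u-q(S).
\]
Then the $m_i$ range freely over $\mathbb N$, and the inequality in
\eqref{eq:member} says that $k\in\mathbb N$. Solving for $u$, and then for $t$
from the equation in \eqref{eq:member}, gives
\[
u=\nul(S)+k+\sum_{i\in S}m_i,\qquad
t=\cork(S)+k+\sum_{i\notin S}m_i.
\]
These are nonnegative for every choice of $k$ and the $m_i$, so each choice
gives exactly one triple. Its weight is
\[
v^tw^u=v^{\cork(S)}w^{\nul(S)}\,(vw)^k
\prod_{i\notin S}v^{m_i}\prod_{i\in S}w^{m_i}.
\]
Summing these $n+1$ geometric series, which converge absolutely when
$|v|,|w|<1$, gives the term of \eqref{eq:series} indexed by $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $v=y(x-1)/x$ and $w=x(y-1)/y$. As power series in $x-1$ and $y-1$ these
have no constant term, so they may be substituted in \eqref{eq:series}.
With $D=x+y-xy$ we have
\begin{equation}\label{eq:subst}
1-vw=D,\qquad 1-v=D/x,\qquad 1-w=D/y.
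\end{equation}
Since $\cork(S)-\nul(S)=d-|S|$, the right side of \eqref{eq:series} becomes
\[
\sum_{S\subseteq E}(x-1)^{\cork(S)}(y-1)^{\nul(S)}
\left(\frac yx\right)^{d-|S|}\frac{x^{n-|S|}\,y^{|S|}}{D^{n+1}}
=\frac{x^{n-d}\,y^d}{D^{n+1}}\,T_M(x,y).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:misprint}
By \eqref{eq:subst}, Theorem~\ref{main} can equally be written
\[
\sum_{t,u\geq0}Q_M(t,u)\,v^tw^u=
\frac{T_M\bigl(\frac{1-vw}{1-v},\frac{1-vw}{1-w}\bigr)}
{(1-v)^{n-d}(1-w)^{d}(1-vw)},
\]
which is \cite[Corollary~3.6]{CF}. In the arXiv version of that paper,
Theorem~3.1 is displayed with the prefactor $(-D)^n(-x)^d(-y)^{n-d}$ and the
ratios $y(x-1)/D$ and $x(y-1)/D$. This is a misprint: for a single coloop,
where $Q_M=1$ and $T_M=x$, that expression equals $x/(2-x)$ at $y=1$.
Carrying out the substitution prescribed in the last line of the proof given
there produces the formula we have stated.
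\end{remark}

\begin{ex}
Take $E=\{1,2,3\}$ and $\mathcal B=\{\{1\},\{2\}\}$. Grouped by $|S|$, the sum
over subsets in \eqref{eq:series} is
\[
\frac{v}{(1-v)^3}+\frac{2+vw}{(1-v)^2(1-w)}
+\frac{3w}{(1-v)(1-w)^2}+\frac{w^2}{(1-w)^3}.
\]
Its coefficients of $vw^2$ and of $w$ are $11$ and $5$. So
$P(M)+2\Delta+\nabla$ has $11$ lattice points with $k=0$ and $5$ with $k=1$,
making up the $16$ found in \cite[Example~3.5]{CF}.
\end{ex}

\subsection{Polynomiality}
\label{sec:poly}

Cameron and Fink also give their result a form with no infinite sum
\cite[Theorems~3.2 and~3.4]{CF}. We deduce this from Theorem~\ref{series},
along with the polynomiality needed to state it.

\begin{cor}\label{evaluations}
The function $Q_M$ agrees on $\mathbb N^2$ with a polynomial
$\sum_{i,j}c_{ij}\binom ti\binom uj$ of degree $n-1$. The polynomial
$Q'_M(\xi,\eta)=\sum_{i,j}c_{ij}(\xi-1)^i(\eta-1)^j$ satisfies
\begin{align}
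Q'_M(\xi,\eta)&=\frac{\xi^{n-d}\eta^d}{\xi+\eta-1}\,
T_M\left(\frac{\xi+\eta-1}{\eta},\frac{\xi+\eta-1}{\xi}\right),
\label{eq:TtoQ}\\
T_M(x,y)&=\frac{D^{n-1}}{x^{n-d-1}y^{d-1}}\,
Q'_M\left(\frac xD,\frac yD\right),\qquad D=x+y-xy.
\label{eq:QtoT}
\end{align}
\end{cor}

\begin{proof}
Call the right side of \eqref{eq:TtoQ} $R(\xi,\eta)$. By
Definition~\ref{dfn:rank},
\[
(\xi+\eta-1)\,R(\xi,\eta)=\sum_{S\subseteq E}
(\xi-1)^{\cork(S)}(\eta-1)^{\nul(S)}\,\xi^{n-d-\nul(S)}\,\eta^{d-\cork(S)}.
\]
By \eqref{eq:bounds} each summand is a polynomial, with top degree term
$\xi^{n-|S|}\eta^{|S|}$. On the line $\xi+\eta=1$ the summand equals
$(-1)^{d+|S|}\xi^{n-d}\eta^d$, so the sum vanishes there, as $n\geq1$.
Hence $R$ is a polynomial of degree $n-1$. Write it as
$\sum_{i,j}c_{ij}(\xi-1)^i(\eta-1)^j$.

Now put $\xi=1/(1-v)$ and $\eta=1/(1-w)$. The summand above becomes
$v^{\cork(S)}w^{\nul(S)}\xi^{n-|S|}\eta^{|S|}$, and
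$1-vw=(\xi+\eta-1)/(\xi\eta)$. So \eqref{eq:series} reads
\[
\sum_{t,u\geq0}Q_M(t,u)\,v^tw^u=\xi\eta\,R(\xi,\eta)
=\sum_{i,j}c_{ij}\,\frac{v^i}{(1-v)^{i+1}}\cdot\frac{w^j}{(1-w)^{j+1}}.
\]
Comparing coefficients gives $Q_M(t,u)=\sum_{i,j}c_{ij}\binom ti\binom uj$ for
all $t,u\in\mathbb N$. This proves the first assertion and shows that
$Q'_M=R$, which is \eqref{eq:TtoQ}. For \eqref{eq:QtoT}, set $\xi=x/D$ and
$\eta=y/D$ in \eqref{eq:TtoQ}, so that $\xi+\eta-1=xy/D$.
\end{proof}

\section{Set systems}
\label{sec:systems}

The corank-nullity sum of Definition~\ref{dfn:rank} makes sense for rank
functions which do not come from matroids, and has been studied in that
setting, for instance by Gordon \cite{Gordon}. The Cameron--Fink formula turns
out not to need a matroid either.

\begin{prop}
Let $M=(E,\mathcal B)$, where $\mathcal B$ is any nonempty family of
$d$-element subsets of $E$, and define $r$, $T_M$, $P(M)$ and $Q_M$ as above.
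Then Theorems~\ref{main} and~\ref{series} and Corollary~\ref{evaluations} hold
for $M$.
\end{prop}

\begin{proof}
No other property of $\mathcal B$ was used in Sections~\ref{sec:prelim}
and~\ref{sec:invariant}.
\end{proof}

\begin{ex}
Take $E=\{1,2,3,4\}$ and $\mathcal B=\{\{1,2\},\{3,4\}\}$. Basis exchange
fails, and the segment $P(M)$ is not a generalised permutohedron, so the
decomposition theorem mentioned in the introduction does not apply. We find
\[
T_M(x,y)=x^2+4xy+y^2-2x-2y,
\]
and \eqref{eq:TtoQ} gives
$Q'_M(\xi,\eta)=(\xi+\eta)^3-\xi^2-4\xi\eta-\eta^2$. Therefore
\[
Q_M(1,1)=c_{00}+c_{10}+c_{01}+c_{11}=2+6+6+8=22.
\]
These $22$ points are easy to locate. Each of the two translates
$\e_B+\Delta+\nabla$ contains $13$ lattice points, and they have in common the
four points $\e_i+\e_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$.
\end{ex}

\end{document}
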